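\documentclass[10pt,leqno]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{Lemma}{\bf LEMMA}[section]
\newtheorem{Theorem}[Lemma]{\bf THEOREM}
\newtheorem{Corollary}[Lemma]{\bf COROLLARY}
\newtheorem{Example}[Lemma]{\bf EXAMPLE}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\UA}{\mathrm{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{$Q$-universal Quasivarieties and Free Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how Sapir's notion of $Q$-universality is related to the properties of subquasivariety lattices that usually accompany it. We construct a locally finite $Q$-universal quasivariety whose lattice of subquasivarieties is meet-semidistributive, so that the ideal lattice of a free lattice cannot be embedded in it. We show that a quasivariety of finite type is $Q$-universal if and only if its lattice of subquasivarieties contains the free lattice on three generators; in particular, there is no minimal $Q$-universal quasivariety. We also exhibit a variety whose lattice of subquasivarieties is countable and yet satisfies no non-trivial lattice identity. All the examples are built from the simple regular pseudocomplemented de Morgan algebras of range $1$.
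\end{abstract}

\section{Introduction}\label{SA}

A {\it quasivariety} is a class of similar algebras that contains the trivial algebras and is closed under isomorphisms, subalgebras, direct products and ultraproducts. The quasivarieties contained in a quasivariety $\bK$ form a complete lattice $L_Q(\bK)$, and the Birkhoff--Mal'cev problem asks which lattices arise in this way (see Gorbunov \cite{Go98}). A quasivariety $\bK$ of finite type is {\it $Q$-universal} if, for every quasivariety $\bN$ of finite type, $L_Q(\bN)$ is a homomorphic image of a sublattice of $L_Q(\bK)$.\\

The notion is due to Sapir \cite{Sa85}, who found the first example among semigroups. Let $\FL(\kappa)$ be the free lattice on $\kappa$ generators and $\Id(L)$ the ideal lattice of a lattice $L$. Building on Dziobiak \cite{Dz86}, Adams and Dziobiak \cite{AdDz94} gave conditions on a family of finite members of $\bK$ under which $\Id(\FL(\omega))$ embeds in $L_Q(\bK)$, and they deduced $Q$-universality from this embedding. Their conditions have since been verified or generalised in many settings (see, for example, \cite{AdDz01}, Koubek and Sichler \cite{KoSi09}, Schwidefsky \cite{Sc15}, and Kravchenko, Nurakunov and Schwidefsky \cite{KrNuSc19}). As a result, the following properties of a quasivariety $\bK$ of finite type are usually met together:

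\medskip
(I) $\Id(\FL(\omega))$ embeds in $L_Q(\bK)$,

(U) $\bK$ is $Q$-universal,

(F) $\FL(\omega)$ embeds in $L_Q(\bK)$,

(C) $L_Q(\bK)$ has cardinality $2^\omega$ and satisfies no non-trivial lattice identity,

(N) $L_Q(\bK)$ satisfies no non-trivial lattice identity.

\medskip
\noindent It is known that (I) implies (U), and that (U) implies the other three. Can any of these implications be reversed? Is there a minimal $Q$-universal quasivariety? These questions belong to the circle of problems surveyed by Adams, Adaricheva, Dziobiak and Kravchenko \cite{AADK04} and, as far as we know, they have remained open. The nearest separation result known to us is that of Lutsak \cite{Lu17}. It compares $Q$-universality with a different property, non-computability of the set of finite sublattices, and it concerns classes that need not be quasivarieties.\\

We answer all of the above questions. Recall that a lattice is {\it meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge y=x\wedge(y\vee z)$. The first theorem (Theorem \ref{F7}) shows that (U) does not imply (I). Hence the conditions of \cite{AdDz94} are not necessary for $Q$-universality, even in the locally finite case.

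\begin{Theorem}\label{A1}
There is a locally finite quasivariety $\bS$ of finite type such that

{\rm (1)} $\bS$ is $Q$-universal,

{\rm (2)} $L_Q(\bS)$ is meet-semidistributive,

{\rm (3)} $\Id(\FL(\omega))$ does not embed in $L_Q(\bS)$.\hfill$\Box$
\end{Theorem}

The second (Theorem \ref{C2} and Corollary \ref{C3}) shows that (U) and (F) are the same property.

\begin{Theorem}\label{A2}
A quasivariety $\bK$ of finite type is $Q$-universal if and only if $\FL(3)$ embeds in $L_Q(\bK)$. Every $Q$-universal quasivariety properly contains another one.\hfill$\Box$
\end{Theorem}

The third (Theorems \ref{E4} and \ref{E5}) shows that (N) does not imply (C), and that (C) does not imply (U). Here $\bM_1$ is the variety of regular pseudocomplemented de Morgan algebras of range $1$.

\begin{Theorem}\label{A3}
There are a variety $\bV_{\omega,\omega}$ and a quasivariety $\bW$, with $\bV_{\omega,\omega}\subseteq\bW\subseteq\bM_1$, such that

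{\rm (1)} $L_Q(\bV_{\omega,\omega})$ is countable and satisfies no non-trivial lattice identity,

{\rm (2)} $L_Q(\bW)$ has cardinality $2^\omega$ and satisfies no non-trivial lattice identity, but $\bW$ is not $Q$-universal.\hfill$\Box$
\end{Theorem}

The examples rest on the method by which Adams, Sankappanavar and Vaz de Carvalho \cite{ASV20} proved that $\bM_1$ has $2^\omega$ subvarieties. Removing a perfect matching from a complete bipartite order, they obtain a sequence of finite simple algebras, none embeddable in another, that nevertheless generates a locally finite variety. Only finite algebras then matter, and each term of the sequence can be put into a subvariety, or left out, independently of the others. To prove Theorem \ref{A1}, we let each of these algebras act on sets. The choice between ``in'' and ``out'' becomes the choice of an element of a finite meet-semidistributive lattice. The choices remain independent, and local finiteness ensures that no subquasivariety escapes the description. Theorem \ref{A3} uses the algebras that arise when only part of a matching is removed. Theorem \ref{A2} is a piece of lattice theory and does not depend on \cite{ASV20}.\\

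Section \ref{SB} states the results that we quote. Theorem \ref{A2} is proved in Section \ref{SC}, and Section \ref{SD} introduces the finite lattices just mentioned. Sections \ref{SE} and \ref{SF} contain the proofs of Theorems \ref{A3} and \ref{A1}, respectively.

\section{Preliminaries}\label{SB}

Our general references are \cite{BuSa81} for universal algebra, \cite{Go98} for quasivarieties, and \cite{FJN95} for free lattices. All algebras are of finite type. The quasivariety generated by a class $\cG$ is denoted by $\bQ(\cG)$, and the equality congruence by $\triangle$. For a subset $X$ of a poset, $(X]$ and $[X)$ are the decreasing and the increasing sets that it generates.

\begin{Lemma}\label{B1} Let $A$ be a finite algebra.\\
{\rm (1)} $A\in\bQ(\cG)$ if and only if the homomorphisms from $A$ into members of $\cG$ separate the points of $A$.\\
{\rm (2)} For quasivarieties $\bN_1$ and $\bN_2$, $A\in\bN_1\vee\bN_2$ if and only if $A$ has congruences $\theta_1,\theta_2$ with $\theta_1\cap\theta_2=\triangle$ and $A/\theta_i\in\bN_i$.
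\end{Lemma}
\begin{proof}
The members of $\bQ(\cG)$ are the algebras embeddable in products of ultraproducts of members of $\cG$. Since the type is finite, a finite subalgebra of such an ultraproduct embeds in a member of $\cG$. This gives (1), and (2) follows on taking $\cG=\bN_1\cup\bN_2$.
\end{proof}

A locally finite quasivariety is determined by its finite members. By Mal'cev \cite[VI.14, Theorem 3]{Ma73}, a class generates a locally finite variety provided that, for each $k<\omega$, the sizes of the $k$-generated subalgebras of its members have a finite bound.\\

By Whitman \cite{Wh42}, $\FL(\omega)$ embeds in $\FL(3)$. If $\FL(\kappa)$ embeds in a homomorphic image of a sublattice of $L$, then it embeds in $L$, since any preimages of the free generators again generate freely.\\

For a set $\Omega$, let $\UU(\Omega)$ be the lattice of all families of finite subsets of $\Omega$ that contain $\emptyset$ and are closed under binary unions. Meets are intersections, and
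\[\cF\vee\cG=\{T\cup U\colon T\in\cF,\ U\in\cG\}.\]
Freese and Nation \cite{FrNa73} proved that no non-trivial lattice identity holds in all subalgebra lattices of semilattices. A failure of an identity is already witnessed by finitely generated subalgebras, and every finite semilattice is isomorphic to a family of non-empty finite sets under union. Thus their result may be stated as follows.

\begin{Theorem}\label{B2}{\rm (\cite{FrNa73})}
Every non-trivial lattice identity fails in $\UU(\Omega)$ for all sufficiently large finite sets $\Omega$.
\end{Theorem}

A quasi-order is a {\it well-quasi-order} if every infinite sequence has terms $x_i\leq x_j$ with $i<j$. Each of its increasing sets is then generated by a finite set. Finite products of well-quasi-orders are well-quasi-orders. By Higman \cite{Hi52}, so is the set of finite words over a well-quasi-order, where one word is below another if it is letterwise below a subsequence of the other.\\

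A {\it pseudocomplemented de Morgan algebra} is a bounded distributive lattice with a pseudocomplementation $^\ast$ and an order-reversing involution $^\prime$. The variety $\bM_1$ consists of those satisfying $x\wedge x^{\prime\ast\prime}\leq y\vee y^\ast$ and $(x\wedge x^{\prime\ast})^{\prime\ast}\approx(x\wedge x^{\prime\ast})^{\prime\ast\prime\ast}$. Every non-trivial member has the subalgebra $\two=\{0,1\}$. By Sankappanavar \cite{Sa86}, $\bM_1$ is a discriminator variety. Hence subalgebras of its simple members are simple, its finite members are products of simple algebras, and every congruence of such a product is the kernel of the projection onto some set of factors.\\

For $3\leq n<\omega$ and $0\leq m\leq n$, take minimal points $x_1,\ldots,x_n$ and maximal points $y_1,\ldots,y_n$, with $x_i<y_j$ unless $i=j\leq m$, and let $\zeta$ interchange each $x_i$ with $y_i$. The algebra $L_6(m,n)$ consists of the decreasing sets $X$ of this poset, where $X^\ast$ is the complement of $[X)$ and $X^\prime$ is the complement of $\zeta(X)$. Let $\bV_{\omega,\omega}$ be the variety generated by all $L_6(m,n)$ with $m<n$.

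\begin{Theorem}\label{B3}{\rm (\cite[Theorem 4.10, Corollary 4.11, Theorems 5.2 and 5.6]{ASV20})}\\
{\rm (1)} $\bM_1$ is locally finite.\\
{\rm (2)} Up to isomorphism, the finite simple members of $\bM_1$ are the algebras $L_6(m,n)$ and six others.\\
{\rm (3)} $L_6(p,p)$ embeds in $L_6(m,n)$ if and only if $p=m=n$.\\
{\rm (4)} For $p<q$, $L_6(p,q)$ embeds in $L_6(m,n)$ if and only if $p\leq m$ and $2q-p\leq 2n-m$.\\
{\rm (5)} No algebra $L_6(n,n)$ belongs to $\bV_{\omega,\omega}$.
\end{Theorem}

In \cite{ASV20}, the second inequality in (4) appears in the equivalent form $q\leq p+\lfloor (m-p)/2\rfloor+n-m$.

\section{Free lattices and $Q$-universality}\label{SC}

This section proves Theorem \ref{A2}. The argument is a Cantor scheme, in the spirit of Mycielski's construction of perfect independent sets \cite{My64}, with order intervals in place of neighbourhoods. No continuity of the operations is needed.

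\begin{Lemma}\label{C1}
If $\FL(3)$ embeds in a complete lattice $L$, then so does $\FL(2^\omega)$.
\end{Lemma}
\begin{proof}
By Whitman's theorem, $L$ has a sublattice $F$ freely generated by elements $a_s,b_s$, where $s$ ranges over the finite binary words. Put $p_s(z)=a_s\vee(b_s\wedge z)$. Let $P_s$ be the identity map if $s$ is empty, and let $P_{s0}=P_{s1}=P_s\circ p_s$. Define elements of $F$ by
\[ l_s=P_s(a_s)\quad\mbox{and}\quad u_s=P_s(a_s\vee b_s).\]
Each $P_s$ is order-preserving and $a_s\leq p_s(z)\leq a_s\vee b_s$ for all $z$. Hence $l_s\leq l_t\leq u_t\leq u_s$ whenever $t$ extends $s$. For an infinite binary sequence $\sigma$, let $y_\sigma$ be the join in $L$ of the elements $l_s$ with $s$ a prefix of $\sigma$. Then $l_s\leq y_\sigma\leq u_s$ for each such $s$.\\

Let $\sigma_1,\ldots,\sigma_k$ be distinct, and suppose that $f(y_{\sigma_1},\ldots,y_{\sigma_k})\leq g(y_{\sigma_1},\ldots,y_{\sigma_k})$ for lattice terms $f$ and $g$. Choose $n$ such that the prefixes $s_1,\ldots,s_k$ of length $n$ of these sequences are distinct. As lattice terms are order-preserving, we have, in $F$,
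\begin{equation}\label{eq1}
f(l_{s_1},\ldots,l_{s_k})\leq g(u_{s_1},\ldots,u_{s_k}).
\end{equation}
Let $x_1,\ldots,x_k$ freely generate $\FL(k)$, and let $0$ and $1$ be its least and greatest elements. There is a homomorphism $h\colon F\to\FL(k)$ such that $h(a_t)=0$ and $h(b_t)=1$ for all $t$ of length less than $n$, and $h(a_{s_i})=h(b_{s_i})=x_i$ for all $i$. For $t$ of length less than $n$ and $z\in F$, we have $h(p_t(z))=h(z)$. Therefore $h(l_{s_i})=h(u_{s_i})=x_i$. Applying $h$ to \eqref{eq1} shows that $f\leq g$ holds in every lattice. Thus the elements $y_\sigma$ are distinct and freely generate a sublattice of $L$.
\end{proof}

\begin{Theorem}\label{C2}
For a quasivariety $\bK$ of finite type, the following are equivalent:\\
{\rm (1)} $\bK$ is $Q$-universal,\\
{\rm (2)} $\FL(3)$ embeds in $L_Q(\bK)$,\\
{\rm (3)} $\FL(2^\omega)$ embeds in $L_Q(\bK)$.
\end{Theorem}
\begin{proof}
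There are quasivarieties $\bN$ of finite type such that $\FL(3)$ embeds in $L_Q(\bN)$ (see \cite{AdDz94}, or the proof of Theorem \ref{E3}), so (1) implies (2). By Lemma \ref{C1}, (2) implies (3). A finite type has countably many quasi-identities, so $|L_Q(\bN)|\leq 2^\omega$ for every $\bN$ of finite type. Hence $L_Q(\bN)$ is a homomorphic image of $\FL(2^\omega)$, and (3) implies (1).
\end{proof}

\begin{Corollary}\label{C3}
Every $Q$-universal quasivariety $\bK$ has a proper subquasivariety that is $Q$-universal.
\end{Corollary}
\begin{proof}
Let $\bN_1,\bN_2,\bN_3,\bN_4$ freely generate a sublattice of $L_Q(\bK)$ and put $\bN=\bN_1\vee\bN_2\vee\bN_3$. Then $\bN\neq\bK$, since $\bN_4\not\subseteq\bN$, and $\FL(3)$ embeds in $L_Q(\bN)$.
\end{proof}

The same proofs apply when relation symbols are allowed in the type. Theorem \ref{C2} will be used in the following form.

\begin{Corollary}\label{C4}
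Let $(L_n\colon n<\omega)$ be a sequence of lattices such that each non-trivial lattice identity fails in $L_n$ for infinitely many $n$. If $\bK$ is of finite type and $\prod_n L_n$ is a homomorphic image of $L_Q(\bK)$, then $\FL(3)$ embeds in $L_Q(\bK)$ and $\bK$ is $Q$-universal.
\end{Corollary}
\begin{proof}
To each of the countably many non-trivial identities in three variables, assign its own index $n$ and a triple in $L_n$ at which it fails. Choose arbitrary triples for the remaining indices. The resulting three elements of $\prod_nL_n$ generate a copy of $\FL(3)$, which lifts to $L_Q(\bK)$. Now use the implication from (2) to (1) in Theorem \ref{C2}.
\end{proof}

\section{Union-closed families and semidistributivity}\label{SD}

We first record why meet-semidistributivity is an obstruction to (I).

\begin{Lemma}\label{D1}
$\Id(\FL(\omega))$ is not meet-semidistributive.
\end{Lemma}
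\begin{proof}
Let $h$ be a homomorphism from $\FL(\omega)$ onto the five-element modular non-distributive lattice that sends free generators $x,y,z$ to the three atoms $a,b,c$. Let $I_a,I_b,I_c$ be the preimages of $(a],(b],(c]$. Then $I_a\cap I_b=I_a\cap I_c=h^{-1}(0)$. However, $x\wedge(y\vee z)$ belongs to $I_a\cap(I_b\vee I_c)$ and has image $a$.
\end{proof}

The lattices $\UU(\Omega)$, which underlie the method of \cite{Dz86} and \cite{AdDz94}, are not meet-semidistributive when $|\Omega|\geq2$. We repair this by imposing one more closure condition.\\

Let $C$ be a finite chain. An {\it initial part} of $T\subseteq C$ is a set $T\cap D$, where $D$ is a decreasing subset of $C$, possibly empty. Let $\UA(C)$ be the lattice of all families of subsets of $C$ that are closed under binary unions and under taking initial parts. The empty family is its least element, and the non-empty families form a sublattice of $\UU(C)$. This sublattice is the subalgebra lattice of a semilattice with operators; for the role of such structures in the theory of quasivarieties, see Adaricheva and Nation \cite{AdNa12}.

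\begin{Lemma}\label{D2}
$\UA(C)$ is meet-semidistributive.
\end{Lemma}
\begin{proof}
Suppose that $\cF\cap\cG_1=\cF\cap\cG_2$. We may assume that $\cG_1$ and $\cG_2$ are non-empty. We show, by induction on $|T|$, that each $T\in\cF\cap(\cG_1\vee\cG_2)$ lies in both $\cG_1$ and $\cG_2$. This is clear for $T=\emptyset$. Otherwise write $T=T_1\cup T_2$ with $T_1\in\cG_1$ and $T_2\in\cG_2$, let $t$ be the greatest element of $T$, and choose $i$ with $t\in T_i$. The set $T\setminus\{t\}$ is an initial part of $T$, so it lies in $\cG_i$ by the inductive hypothesis. Hence $T=(T\setminus\{t\})\cup T_i$ lies in $\cF\cap\cG_i$, and so in both $\cG_1$ and $\cG_2$.
\end{proof}

That finite semidistributive lattices satisfy no common non-trivial identity follows from Day \cite{Da77}. We need this for the particular lattices $\UA(C)$.

\begin{Theorem}\label{D3}
Every non-trivial lattice identity fails in $\UA(C)$ for all sufficiently large finite chains $C$.
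\end{Theorem}
\begin{proof}
If $C$ is a decreasing subset of a finite chain $C'$, then $\UA(C)$ is a principal ideal of $\UA(C')$. So it is enough to refute a given non-trivial inequality $f\leq g$ in one lattice $\UA(C)$. By Theorem \ref{B2}, there are a finite set $\Omega$, a tuple $\mathbf F=(\cF_1,\ldots,\cF_m)$ in $\UU(\Omega)$, and a set $V_0\in f(\mathbf F)\setminus g(\mathbf F)$.\\

Order $\Omega$ linearly and, for $N<\omega$, order $C=\{0,\ldots,N\}\times\Omega$ lexicographically. We view a subset $T$ of $C$ as a sequence $(T_0,\ldots,T_N)$ of subsets of $\Omega$. For $\cF\in\UU(\Omega)$, let
\[\widehat{\cF}=\{T\colon\mbox{ for each }k<N\mbox{ there is }V\in\cF\mbox{ with }T_{k+1}\subseteq V\subseteq T_k\}.\]
This family contains $\emptyset$ and is closed under unions. It is also closed under taking initial parts, as these have the form $(T_0,\ldots,T_{j-1},T_j',\emptyset,\ldots,\emptyset)$ with $T'_j\subseteq T_j$. Put $\widehat{\mathbf F}=(\widehat{\cF}_1,\ldots,\widehat{\cF}_m)$. The sequences with $T_0\supseteq\cdots\supseteq T_N$ are closed under unions, so every member of $p(\widehat{\mathbf F})$ has this form, for every term $p$.\\

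\noindent{\bf Claim.} Let $p$ be a lattice term.

(a) If $V\in p(\mathbf F)$, then $(V,\ldots,V)\in p(\widehat{\mathbf F})$.

(b) There is $d\geq1$, independent of $N$, such that, whenever $T\in p(\widehat{\mathbf F})$ and $k+d\leq N$, some $V\in p(\mathbf F)$ satisfies $T_{k+d}\subseteq V\subseteq T_k$.\\

Part (a) is immediate by induction on $p$, since meets are intersections and joins consist of unions. For (b), $d=1$ serves for a variable. Any number larger than one that serves also serves, so suppose that $d$ serves for both $p_1$ and $p_2$.

A member of $(p_1\vee p_2)(\widehat{\mathbf F})$ is the union of a member of $p_1(\widehat{\mathbf F})$ and a member of $p_2(\widehat{\mathbf F})$. Taking the union of the two corresponding sets $V$, we see that $d$ serves for $p_1\vee p_2$.

For $p_1\wedge p_2$ take $(|\Omega|+1)d$. Indeed, let $T\in p_1(\widehat{\mathbf F})\cap p_2(\widehat{\mathbf F})$. Two consecutive terms of
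\[T_k\supseteq T_{k+d}\supseteq\cdots\supseteq T_{k+(|\Omega|+1)d}\]
are equal. By the choice of $d$, their common value belongs to both $p_1(\mathbf F)$ and $p_2(\mathbf F)$. This proves the claim.\\

Now let $N$ be the number $d$ that (b) provides for $g$. By (a), $(V_0,\ldots,V_0)\in f(\widehat{\mathbf F})$. If this sequence belonged to $g(\widehat{\mathbf F})$, then (b), with $k=0$, would give $V_0\in g(\mathbf F)$. So $f\leq g$ fails in $\UA(C)$.
\end{proof}

\section{Lattices of subquasivarieties of $\bM_1$}\label{SE}

In this section we prove Theorem \ref{A3} and, along the way, determine which subvarieties of $\bM_1$ are $Q$-universal. Subquasivarieties of discriminator varieties in general were studied by Blanco, Campercholi and Vaggione \cite{BCV01}, but we argue directly.\\

Isomorphic algebras are identified. For a finite set $X$ of finite simple members of $\bM_1$, let $\Pi X$ be their product, $\Pi\emptyset$ being trivial. A finite algebra whose set of simple factors is $X$ contains a copy of $\Pi X$ and embeds in a power of $\Pi X$. Hence a subquasivariety of $\bM_1$ is determined by the algebras $\Pi X$ that it contains. The first lemma is an instance of the argument of \cite{Dz86} and \cite{AdDz94}.

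\begin{Lemma}\label{E1}
Let $\bV$ be a subvariety of $\bM_1$ and $\Omega$ a set of finite simple members of $\bV$, none of which embeds in another. Then $\UU(\Omega)$ is a homomorphic image of $L_Q(\bV)$.
\end{Lemma}
\begin{proof}
For $\bN\in L_Q(\bV)$, let $\Psi(\bN)$ be the family of finite $X\subseteq\Omega$ with $\Pi X\in\bN$. Since $\Pi(X\cup Y)$ embeds in $\Pi X\times\Pi Y$, we have $\Psi(\bN)\in\UU(\Omega)$. Clearly $\Psi$ preserves meets. It preserves joins by Lemma \ref{B1}(2), because the congruences of $\Pi X$ are kernels of projections.\\

Given $\cF\in\UU(\Omega)$, let $\bN=\bQ(\{\Pi Y\colon Y\in\cF\})$, so that $\cF\subseteq\Psi(\bN)$. Let $X\in\Psi(\bN)$, and consider a homomorphism $h\colon\Pi X\to\Pi Y$ with $Y\in\cF$. For $S\in Y$, the $S$-component of $h$ has a simple image. It is therefore the projection onto some $S'\in X$ followed by an embedding of $S'$ in $S$, and so $S'=S$. Thus $Y\subseteq X$, and $h$ has the same kernel as the projection onto $\Pi Y$. Since these homomorphisms separate points, $X$ is a union of members of $\cF$. Hence $\Psi(\bN)=\cF$.
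\end{proof}

\begin{Lemma}\label{E2}
If a subvariety $\bV$ of $\bM_1$ contains only finitely many of the algebras $L_6(n,n)$, then $L_Q(\bV)$ is countable.
\end{Lemma}
\begin{proof}
We begin by recalling why the decreasing subsets of $\omega\times\omega$ are well-quasi-ordered by inclusion. They correspond to the non-increasing functions $f\colon\omega\to\omega+1$, ordered pointwise. Such an $f$ has an eventual value $e(f)$. Let $w(f)$ be the word of its values up to the first occurrence of $e(f)$. By Higman's theorem it is enough to see that $w(f)\leq w(g)$ and $e(f)\leq e(g)$ imply $f\leq g$. If $k$ is a position of $w(f)$, then $f(k)\leq g(j)\leq g(k)$ for some $j\geq k$. Otherwise $f(k)=e(f)\leq e(g)\leq g(k)$.\\

For finite sets $X,Y$ of finite simple members of $\bV$, write $X\sqsubseteq Y$ if $\Pi X\in\bQ(\Pi Y)$. This holds whenever
\begin{equation}\label{eq2}
\begin{array}{l}\mbox{each member of $X$ embeds in a member of $Y$, and}\\ \mbox{each member of $Y$ contains a copy of a member of $X$.}\end{array}
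\end{equation}
Indeed, given $S\in X$, we can then define a homomorphism $\Pi X\to\Pi Y$ one component at a time, with one component being the projection onto $S$ followed by an embedding. These homomorphisms separate points.\\

Call a finite simple member of $\bV$ {\it exceptional} if it is not of the form $L_6(p,q)$ with $p<q$. By Theorem \ref{B3}(2) there are finitely many of these. Given an infinite sequence of finite sets $X_i$, pass to a subsequence whose terms have the same exceptional members. Put
\[Z_i=\{(p,2q-p)\colon L_6(p,q)\in X_i,\ p<q\}\subseteq\omega\times\omega.\]
Apply the first paragraph to the pairs formed by $(Z_i]$ and the complement of $[Z_i)$. This gives $i<j$ with $Z_i\subseteq(Z_j]$ and $Z_j\subseteq[Z_i)$. By Theorem \ref{B3}(4), $X_i$ and $X_j$ satisfy \eqref{eq2}. So $\sqsubseteq$ is a well-quasi-order on a countable set, and it has only countably many increasing sets. Finally, each $\bN\in L_Q(\bV)$ is determined by the increasing set $\{X\colon\Pi X\notin\bN\}$.
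\end{proof}

\begin{Theorem}\label{E3}
A subvariety $\bV$ of $\bM_1$ is $Q$-universal if it contains infinitely many of the algebras $L_6(n,n)$, and has only countably many subquasivarieties otherwise.
\end{Theorem}
\begin{proof}
The second statement is Lemma \ref{E2}. For the first, choose pairwise disjoint sets $\Omega_k$, $k<\omega$, of algebras $L_6(n,n)\in\bV$ with $|\Omega_k|=k$, and let $\Omega$ be their union. By Theorem \ref{B3}(3) and Lemma \ref{E1}, $L_Q(\bV)$ maps onto $\UU(\Omega)$. Retaining only the subsets of $\Omega_k$ in a family is a homomorphism $\UU(\Omega)\to\UU(\Omega_k)$. The induced map into $\prod_k\UU(\Omega_k)$ is onto, since $(\cF_k\colon k<\omega)$ is the image of $\bigvee_k\cF_k$. Now apply Theorem \ref{B2} and Corollary \ref{C4}.
\end{proof}

\begin{Theorem}\label{E4}
$L_Q(\bV_{\omega,\omega})$ is countable and satisfies no non-trivial lattice identity.
\end{Theorem}
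\begin{proof}
It is countable by Theorem \ref{B3}(5) and Lemma \ref{E2}. For each $n\geq3$, Theorem \ref{B3}(4) shows that none of the $n$ algebras $L_6(m,n)$, $0\leq m<n$, embeds in another. By Lemma \ref{E1}, $L_Q(\bV_{\omega,\omega})$ maps onto $\UU(\Omega)$ for arbitrarily large finite $\Omega$, and Theorem \ref{B2} applies.
\end{proof}

Cardinality is not the only obstruction to $Q$-universality. Let $\bW$ be the quasivariety generated by $\bV_{\omega,\omega}$ together with the algebras $\two\times L_6(n,n)$, $3\leq n<\omega$.

\begin{Theorem}\label{E5}
$L_Q(\bW)$ has cardinality $2^\omega$ and satisfies no non-trivial lattice identity, but $\bW$ is not $Q$-universal.
\end{Theorem}
\begin{proof}
The statement about identities follows from Theorem \ref{E4}. If $\two\times L_6(m,m)$ belongs to $\bQ(\{\two\times L_6(n,n)\colon n\in I\})$, then, arguing as in Lemma \ref{E1}, $L_6(m,m)$ embeds in $L_6(n,n)$ for some $n\in I$, and so $m\in I$. Hence $|L_Q(\bW)|=2^\omega$.\\

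For $\bN\in L_Q(\bW)$, let $D(\bN)$ be the set of finite simple algebras $S$ with $\two\times S\in\bN$. If $S\in D(\bN_1\vee\bN_2)$, then, by Lemma \ref{B1}(2), some $\bN_i$ contains $S$ or $\two\times S$, and in either case $S\in D(\bN_i)$. So $D$ is a homomorphism into a lattice of sets.

By Lemma \ref{B1}(1), an algebra $\Pi X\in\bW$ either lies in $\bV_{\omega,\omega}$ or maps onto $\two$. In the latter case $\two\in X$, and $\Pi X$ generates the same quasivariety as $\{\two\times S\colon S\in X\}$. Thus $\bN$ is determined by $\bN\cap\bV_{\omega,\omega}$ and $D(\bN)$. By Theorem \ref{E4}, each fibre of $D$ is countable.\\

Suppose that $\bW$ is $Q$-universal. By Theorem \ref{C2}, $L_Q(\bW)$ has a sublattice freely generated by elements $x,y,z$ and $w_\alpha$, $\alpha<2^\omega$. Put $l=(x\wedge y)\vee(x\wedge z)$ and $u=x\wedge(y\vee z)$. Then $D(l)=D(u)$, so all the elements $l\vee(u\wedge w_\alpha)$ lie in one fibre of $D$. But they are pairwise distinct: for $\alpha\neq\beta$, an endomorphism of the free lattice that fixes $x,y,z$ and sends $w_\alpha$ to $u$ and $w_\beta$ to $l$ takes the two corresponding elements to $u$ and $l$, and $u\neq l$. This is a contradiction.
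\end{proof}

\section{The lattice of subquasivarieties of $\bS$}\label{SF}

It remains to prove Theorem \ref{A1}. The following construction attaches a lattice $\UA(C)$ to each algebra $L_6(n,n)$.

\begin{Example}\label{F1}{\rm
For $3\leq n<\omega$, fix a linear order $\preceq$ on $L_6(n,n)$ with least element $0$ and greatest element $1$. Let $R_n$ be $L_6(n,n)$ with the additional operation $\sqcap$ of taking the $\preceq$-minimum. A {\it scale} is a subalgebra of some $R_n$.\\

For a scale $R$, an {\it $R$-set} is a set $X$ with a constant $o$ and unary operations $x\mapsto xr$, for $r\in R$, such that
\[(xr)s=x(r\sqcap s),\qquad x1=x,\qquad x0=o.\]
For a finite $R$-set $X$, the {\it block} $R[X]$ is the algebra on $R\times X$ with the following operations. Each fundamental operation $f$ of $R$, the constants included, is interpreted by
\[f((r_1,x_1),\ldots,(r_k,x_k))=(f(r_1,\ldots,r_k),o).\]
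In addition, there are two binary operations and a quaternary one:
\[(r,x)\diamond(s,y)=(r,y),\qquad (r,x)\cdot(s,y)=(r,xs),\]
\[d((r,x),(s,y),c,c')=\begin{cases}c&\text{ if }r=s\\ c'&\text{ if }r\neq s.\end{cases}\]
The two-element block $E=\{0,1\}[\{o\}]$ embeds in every block. Let
\[\bS=\bQ(\{E\times B\colon B\mbox{ is a block}\}).\]}
\end{Example}

The operation $\diamond$ is the usual device for combining two sorts in one algebra, and $d$ is the switching function of discriminator varieties, made to test only the first coordinate. The next two lemmas describe blocks and $R$-sets.

\begin{Lemma}\label{F2}
{\rm (1)} The subalgebras of $R[X]$ are the blocks $R'[X']$, where $R'$ is a subalgebra of $R$ and $X'$ is a non-empty subset of $X$ closed under the action of $R'$.\\
{\rm (2)} The congruences of $R[X]$ other than the universal one are the relations $\triangle\times\theta$, where $\theta$ is a congruence of the $R$-set $X$. The corresponding quotient is isomorphic to $R[X/\theta]$.\\
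{\rm (3)} Every subalgebra of a non-empty finite product of blocks is isomorphic to such a product.
\end{Lemma}
\begin{proof}
(1) A subset of $R\times X$ closed under $\diamond$ is the product of its two projections. Closure under the other operations amounts to the stated conditions.\\

(2) Suppose that a congruence $\equiv$ relates $a=(r,x)$ and $b=(s,y)$ with $r\neq s$. Then $c=d(a,a,c,c')\equiv d(a,b,c,c')=c'$ for all $c,c'$. If there is no such pair, define $x\,\theta\,y$ by $(0,x)\equiv(0,y)$. By compatibility with $\diamond$, this is equivalent to $(r,x)\equiv(r,y)$ for any given $r$. By compatibility with $\cdot$, $\theta$ is a congruence of $X$. The remaining assertions are clear.\\

(3) Let $Z$ be a subalgebra of $\prod_{i\in I}R^{(i)}[X_i]$. By (1), we may assume that it projects onto every factor. Write the $i$-th coordinate of $z\in Z$ as $(r_i(z),x_i(z))$. Call $J\subseteq I$ {\it free} if, for all $c,c'\in Z$, the element that agrees with $c$ on $J$ and with $c'$ off $J$ belongs to $Z$. The free sets are closed under complements and intersections. Because of $d$, they include all the sets $\{i\colon r_i(a)=r_i(b)\}$ with $a,b\in Z$.

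Put $i\sim j$ if the maps $r_i$ and $r_j$ have the same kernel. Each class of $\sim$ is a Boolean combination of the sets just described, and so it is free. Hence $Z$ is the product of its projections onto these classes, and we may assume that there is only one class.

The maps $r_i$ are then onto, preserve the operations of scales, and have a common kernel. So we may identify all the scales $R^{(i)}$ with one scale $R$, in such a way that all the $r_i$ become one map $r$. Now $z\mapsto(r(z),(x_i(z))_{i\in I})$ embeds $Z$ in $R[\prod_iX_i]$, and (1) applies.
\end{proof}

Let $R$ be a scale, and let $R^\circ$ be the chain $(R\setminus\{0\};\preceq)$. From now on $(r]$ refers to $\preceq$, and $r^-$ denotes the predecessor in $R$ of $r\in R^\circ$. The scale $R$ is itself an $R$-set under $\sqcap$, with $o=0$. For $T\subseteq R^\circ$, the relation
\[r\,\theta_T\,s\quad\mbox{ iff }\quad T\cap(r]=T\cap(s]\]
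is a congruence of this $R$-set, and we put $X_T=R/\theta_T$. For an element $x$ of any $R$-set, let
\[xR=\{xr\colon r\in R\}\quad\mbox{and}\quad\tau(x)=\{r\in R^\circ\colon xr\neq xr^-\}.\]

\begin{Lemma}\label{F3} Let $R$ be a scale and $X$ an $R$-set.\\
{\rm (1)} For $x\in X$ and $r\in R$, $xR\cong X_{\tau(x)}$ and $\tau(xr)=\tau(x)\cap(r]$. Moreover, $\tau(1/\theta_T)=T$.\\
{\rm (2)} The map $T\mapsto\theta_T$ is a dual isomorphism from the lattice of subsets of $R^\circ$ onto the congruence lattice of the $R$-set $R$.\\
{\rm (3)} The homomorphisms from $X$ into the $R$-sets $xR$, $x\in X$, separate the points of $X$.
\end{Lemma}
\begin{proof}
(1) Let $r\preceq s$. If $xr=xs$, then $xt=(xs)t=(xr)t=xr$ whenever $r\preceq t\preceq s$. So $xr=xs$ if and only if no $t\in\tau(x)$ satisfies $r\prec t\preceq s$. Thus the homomorphism $r\mapsto xr$ from $R$ onto $xR$ has kernel $\theta_{\tau(x)}$. The two formulas for $\tau$ follow from the definitions.\\

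(2) Taking $x=1/\theta$ in (1) shows that every congruence $\theta$ of $R$ has the form $\theta_T$, and that $T$ is unique. For $r\preceq s$, the relation $r\,\theta_T\,s$ says that $T$ misses $\{t\colon r\prec t\preceq s\}$. Hence $\theta_T\cap\theta_U=\theta_{T\cup U}$.\\

(3) For $x,y\in X$, the set $\{t\colon xt=yt\}$ is decreasing and contains $0$. Let $m(x,y)$ be its greatest element, and put $\varphi_x(y)=y\,m(x,y)=x\,m(x,y)\in xR$. Then $\varphi_x(o)=o$. Let $s\in R$ and $m=m(x,y)$.

If $s\preceq m$, then $(ys)s=xs$, so $s\preceq m(x,ys)$ and $\varphi_x(ys)=ys=\varphi_x(y)s$. If $m\prec s$, then, since $(ys)t=yt$ for all $t\preceq s$, we have $m(x,ys)=m$ and $\varphi_x(ys)=ym=\varphi_x(y)s$. So $\varphi_x$ is a homomorphism.

Finally, $\varphi_x(x)=x$, $\varphi_y(y)=y$ and $\varphi_x(y)=\varphi_y(x)$. If $x\neq y$, it follows that $\varphi_x$ or $\varphi_y$ separates them.
\end{proof}

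For a scale $R$ and $T\subseteq R^\circ$, let
\[B(R,T)=E\times R[X_T].\]
These algebras account for all the subquasivarieties of $\bS$.

\begin{Lemma}\label{F4}
The quasivariety $\bS$ is locally finite, and each of its subquasivarieties is generated by algebras of the form $B(R,T)$.
\end{Lemma}
\begin{proof}
For $k\geq1$, let $N_k$ be the size of the free algebra of $\bM_1$ on $k$ generators, which is finite by Theorem \ref{B3}(1). Consider elements $(r_j,x_j)$, $1\leq j\leq k$, of a block $R[X]$. Since $r\sqcap s\in\{r,s\}$, the subalgebra $R'$ of $R$ generated by the $r_j$ has at most $N_k$ elements. The given elements lie in $R'[X']$, where $X'=\{x_jr\colon 1\leq j\leq k,\ r\in R'\}$, and this subalgebra has at most $kN_k^2$ elements. So the blocks generate a locally finite variety, which contains $\bS$.\\

Let $Z$ be a non-trivial finite member of $\bS$. By Lemma \ref{B1}(1), it embeds in a non-empty finite product of algebras $E\times B$. Hence there is a homomorphism $\rho\colon Z\to E$ and, by Lemma \ref{F2}(3), we may write $Z=B_1\times\cdots\times B_k$ with each $B_j$ a block.

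The map $z\mapsto((\rho(z),z_j))_j$ embeds $Z$ in $\prod_j(E\times B_j)$. Conversely, $E$ embeds diagonally in $Z$, so $E\times Z\in\bQ(Z)$. Moreover, $E\times B_j$ embeds in $E\times Z$: send $(e,b)$ to the element that has $b$ in the coordinate of $B_j$ and $e$ in all the others. Therefore
\[\bQ(Z)=\bQ(E\times B_1,\ldots,E\times B_k).\]
A homomorphism $X\to Y$ of finite $R$-sets induces a homomorphism $E\times R[X]\to E\times R[Y]$. So, by (1) and (3) of Lemma \ref{F3},
\[\bQ(E\times R[X])=\bQ(\{B(R,\tau(x))\colon x\in X\}).\]
As every subquasivariety of $\bS$ is generated by its finite members, the result follows.
\end{proof}

In particular, every non-trivial subquasivariety of $\bS$ contains $E$. For a scale $R$ and $\bN\in L_Q(\bS)$, let
\[\Phi_R(\bN)=\{T\subseteq R^\circ\colon B(R,T)\in\bN\}.\]

\begin{Lemma}\label{F5}
Each $\Phi_R$ is a lattice homomorphism from $L_Q(\bS)$ into $\UA(R^\circ)$. Together, these homomorphisms embed $L_Q(\bS)$ in $\prod_R\UA(R^\circ)$, where $R$ ranges over all scales.
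\end{Lemma}
\begin{proof}
By Lemma \ref{F3}(2), $B(R,T\cup U)$ embeds in $B(R,T)\times B(R,U)$. By Lemma \ref{F3}(1), $B(R,T\cap(r])$ embeds in $B(R,T)$ for every $r\in R$. So $\Phi_R(\bN)\in\UA(R^\circ)$. Clearly $\Phi_R$ preserves meets and, by Lemma \ref{F4}, the families $\Phi_R(\bN)$ determine $\bN$.\\

It remains to show that each $T\in\Phi_R(\bN_1\vee\bN_2)$ lies in $\Phi_R(\bN_1)\vee\Phi_R(\bN_2)$. We may assume that $\bN_1$ and $\bN_2$ are non-trivial, so that both contain $E$. Put $B=R[X_T]$. By Lemma \ref{B1}(2), there are congruences $\psi_1,\psi_2$ of $E\times B$ with $\psi_1\cap\psi_2=\triangle$ and $(E\times B)/\psi_i\in\bN_i$. Intersecting each with the kernel of the projection onto $E$, we may assume that they relate only elements with the same first coordinate.

Denoting the constants of a block by $0$ and $1$, let $a=(0,0)$ and $a'=(1,0)$ in $E\times B$. For $e,e'\in E$ and $b,b'\in B$,
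\begin{equation}\label{eq3}
d(a,a',(e,b),(e',b'))=(e',b).
\end{equation}
Consequently, whether $\psi_i$ relates $(e,b_1)$ to $(e,b_2)$ does not depend on $e$. So $\psi_i=\triangle\times\eta_i$ for congruences $\eta_i$ of $B$, where $\eta_1\cap\eta_2=\triangle$ and $E\times B/\eta_i\in\bN_i$.

If one of the $\eta_i$ is universal, then the other is $\triangle$ and $T\in\Phi_R(\bN_1)\cup\Phi_R(\bN_2)$. Otherwise, Lemmas \ref{F2}(2) and \ref{F3}(2) give $T_1,T_2$ with $T_1\cup T_2=T$ and $B/\eta_i\cong R[X_{T_i}]$. Then $T_i\in\Phi_R(\bN_i)$, as required.
\end{proof}

The values of $\Phi_R$ at the scales $R_n$ can be prescribed independently. This is where we use that no $L_6(n,n)$ embeds in another.

\begin{Lemma}\label{F6}
The map $\bN\mapsto(\Phi_{R_n}(\bN)\colon3\leq n<\omega)$ sends $L_Q(\bS)$ onto $\prod_n\UA(R_n^\circ)$.
\end{Lemma}
\begin{proof}
Given $\cF_m\in\UA(R_m^\circ)$ for each $m\geq3$, let
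\[\bN=\bQ(\{B(R_m,T)\colon 3\leq m<\omega,\ T\in\cF_m\}).\]
Then $\cF_n\subseteq\Phi_{R_n}(\bN)$. For the converse, let $U\in\Phi_{R_n}(\bN)$ and put $B=R_n[X_U]$. Call $E$ and the blocks $R_m[X_T]$ with $T\in\cF_m$ the {\it targets}. By Lemma \ref{B1}(1), the homomorphisms from $E\times B$ into targets separate points.

Let $h$ be one of them. In a block, the function $d(h(a),h(a'),\,\cdot\,,\,\cdot\,)$ is one of the two projections. By \eqref{eq3}, it follows that $h(e,b)$ depends only on $e$ or only on $b$. Hence the homomorphisms from $B$ into targets separate the points of $B$. In particular, there is at least one.\\

Such a homomorphism is not constant, since $0\neq1$ in every block. By Lemmas \ref{F2}(2) and \ref{F3}(2), its kernel corresponds to a subset $U'$ of $U$, and it induces an embedding $g$ of $R_n[X_{U'}]$ in the target. As these homomorphisms separate points, $U$ is the union of the sets $U'$ so obtained. It is therefore enough to show that $U'\in\cF_n$.\\

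Since $|R_n|>2$, the target is not $E$, so it is $R_m[X_T]$ with $T\in\cF_m$. In any block, the elements $(r,o)$ are precisely those that satisfy $z\wedge z=z$. Thus $g(r,o)=(\gamma(r),o)$ for an embedding $\gamma$ of $R_n$ in $R_m$. By Theorem \ref{B3}(3), $m=n$. Then $\gamma$ is an automorphism of a finite chain, and so it is the identity.

Since $(r,x)=(r,o)\diamond(0,x)$, we have $g(r,x)=(r,\delta(x))$ for an injective map $\delta\colon X_{U'}\to X_T$. Since $g$ preserves $\cdot$, this map is an embedding of $R_n$-sets. Now $\delta(1/\theta_{U'})=(1/\theta_T)r$ for some $r\in R_n$. Embeddings preserve $\tau$, so Lemma \ref{F3}(1) gives $U'=T\cap(r]$. This is an initial part of $T$, and hence it belongs to $\cF_n$.
\end{proof}

\begin{Theorem}\label{F7}
The locally finite quasivariety $\bS$ is $Q$-universal, $L_Q(\bS)$ is meet-semidistributive, and $\Id(\FL(\omega))$ does not embed in $L_Q(\bS)$.
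\end{Theorem}
\begin{proof}
By Lemmas \ref{F5} and \ref{F6}, $\prod_n\UA(R_n^\circ)$ is a homomorphic image of $L_Q(\bS)$. Since $|R_n|\geq2^n$, Theorem \ref{D3} and Corollary \ref{C4} show that $\bS$ is $Q$-universal. Meet-semidistributivity passes to products and to sublattices, so it holds in $L_Q(\bS)$ by Lemmas \ref{D2} and \ref{F5}. The last statement now follows from Lemma \ref{D1}.
\end{proof}

Thus, for quasivarieties of finite type,
\[{\rm (I)}\Longrightarrow{\rm (U)}\Longleftrightarrow{\rm (F)}\Longrightarrow{\rm (C)}\Longrightarrow{\rm (N)},\]
and none of the three one-way implications can be reversed, even for locally finite quasivarieties. We do not know whether any of them can be reversed for quasivarieties generated by a single finite algebra.

\end{document}
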